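# The Optimal Range of Self-normalized Cramér Type Moderate Deviations for Weakly Dependent Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be centered random variables with bounded moments of order $q>2$, whose dependence at lag $j$ decays like $\exp(-cj^\tau)$. We determine how far into the tail a test statistic for the mean can be standard normal with vanishing relative error. The optimal range has order $\min\{n^{1/2-1/q},n^{\tau/2}\}$ under geometric moment contraction, and $\min\{n^{1/2-1/q}(\log n)^{-(1-1/q)/\tau},n^{\tau/2}\}$ under strong mixing or $\beta$-mixing. It is attained by a truncated empirical likelihood form of the self-normalized sum, computed on blocks that form a Cantor-like set. No test of positive local efficiency does better. Under exponential decay the exponent therefore approaches $1/2$ as $q$ grows, whereas earlier normal approximations for Studentized sums stop at $1/6$. As an application we construct simultaneous confidence intervals for exponentially many heavy-tailed time series.

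*MSC:* Primary 60F10, 62E20; secondary 62M10.

*Keywords:* Moderate deviation, self-normalized sums, dependent random variables, empirical likelihood, optimal range.

## 1. Introduction

Let $X_1,\dots,X_n$ be centered random variables, and put $S_n=\sum_{i=1}^nX_i$ and $V_n^2=\sum_{i=1}^nX_i^2$. Write $\bar\Phi=1-\Phi$ for the standard normal tail. For independent and identically distributed (i.i.d.) variables with a finite moment of order $q\in(2,3]$, Jing, Shao and Wang (2003) proved that
$$
\frac{\mathbb P(S_n>xV_n)}{\bar\Phi(x)}=1+O\Big(\frac{(1+x)^q}{n^{q/2-1}}\Big),\qquad 0\le x\le cn^{1/2-1/q}. \tag{1.1}
$$
Estimates of this kind justify normal critical values when very many means are tested at once. A range $x=o(r_n)$ allows $\exp\{o(r_n^2)\}$ tests.

Moments beyond the third do not lengthen the range in (1.1). Under a fourth moment, Wang (2011) showed that the ratio is asymptotic to $\exp\{-x^3\mathbb EX_1^3/(3\sigma^3\sqrt n)\}$ for $x=o(n^{1/4})$, where $\sigma^2=\mathbb EX_1^2$. Beyond $n^{1/6}$ the approximation thus depends on the unknown skewness.

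Less is known under dependence. For $\beta$-mixing sequences and for geometric moment contraction (GMC), both with exponential decay, Chen, Shao, Wu and Xu (2016) reached $n^{1/8}$ by keeping every second block of the sample. Gao, Shao and Shi (2022) kept all blocks and used a refined theorem for general self-normalized sums. With four moments they reached $n^{1/8}$ under one-dependence and $n^{1/10}$ under GMC. Recently the error $(1+x^3)/\sqrt n$ has been obtained for Studentized full sums by Jirak (2026), under functional dependence, and by Zhang, Liu and Zhang (2026), under local dependence. None of these ranges exceeds the order $n^{1/6}$.

This leaves open how large the range can be when the statistic may be chosen freely, and how much of it is lost to dependence. We answer both questions for the three dependence conditions considered by Gao, Shao and Shi (2022), and also for strong mixing. For every $q>2$ and $\tau>0$ the answer is as follows.

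| Dependence | Order of the optimal range |
|---|---|
| $m$-dependence | $n^{1/2-1/q}$ |
| GMC at rate $e^{-cj^\tau}$ | $\min\{n^{1/2-1/q},\ n^{\tau/2}\}$ |
| $\alpha$- or $\beta$-mixing at rate $e^{-cj^\tau}$ | $\min\{n^{1/2-1/q}(\log n)^{-(1-1/q)/\tau},\ n^{\tau/2}\}$ |

The positive results do not require stationarity, and the approximating tail is $\bar\Phi$ itself.

Two obstacles must be overcome. The first is the skewness term, together with the higher terms of the Cramér series. We remove them by replacing the quadratic function underlying $S_n/V_n$ with a logarithm. This gives a truncated form of the empirical likelihood of Owen (1988), applied to blocks as in Kitamura (1997). It works because $\prod_i(1+\lambda Y_i)$ has mean one for independent centered $Y_i$, a fact also used by Waudby-Smith and Ramdas (2024). The good tail behavior of likelihood ratio type statistics is familiar from saddlepoint theory; see Kolassa and Robinson (2011).

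The second and main obstacle is dependence. Coupling blocks across gaps of length $g$ costs a probability of about $e^{-cg^\tau}$, which must be small compared with $e^{-x^2/2}$. Since at least $x^2$ blocks are needed, this method cannot pass $n^{\tau/(2+2\tau)}$, even for bounded data. We use gaps of all sizes, arranged as in a Cantor set. Merlevède, Peligrad and Rio (2009) used such sets inside proofs of Bernstein inequalities and logarithmic moderate deviation principles. Here the set is part of the statistic. A Kantorovich comparison of products, combined with an upcrossing identity, then compares the tail probability with its independent counterpart in *relative* error.

Section 2 contains the general theorem. Section 3 derives the ranges in the table and states their optimality. Section 4 treats simultaneous confidence intervals. The theorems are proved in Section 5, and the supporting propositions in the Appendix.

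## 2. Main Results

Let $X_1,\dots,X_n$ be centered with finite variances. We use a covariance condition of the type introduced by Doukhan and Louhichi (1999). Suppose that, for some $a_1,a_2,\tau>0$,
$$
\big|\operatorname{Cov}\big(\varphi_1(X_1,\dots,X_s),\varphi_2(X_t,\dots,X_n)\big)\big|\le a_1n^2e^{-a_2(t-s)^\tau} \tag{2.1}
$$
whenever $s<t$ and $\varphi_1,\varphi_2$ are bounded by $1$ in absolute value and $1$-Lipschitz. All Lipschitz constants refer to $\ell^1$ norms.

The blocks depend on an integer $k=2^d$ and a number $\delta\in[1/\log n,1/2]$. Put
$$
g_j=\delta n\,2^{-j}j^{-2},\qquad 1\le j\le d .
$$
Start from $\{1,\dots,n\}$. At step $j$, delete from each remaining interval the shortest central segment that has at least $g_j$ points and leaves two intervals of equal length. After $d$ steps there are $k$ blocks $I_1,\dots,I_k$ of a common length $\ell$. We always have $g_d\ge10$ below. Hence at most $\sum_j2^{j-1}(g_j+2)\le\delta n$ observations are deleted.

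Let
$$
Y_i=\sum_{t\in I_i}X_t,\qquad B^2=\sum_{i=1}^k\mathbb EY_i^2,\qquad F(u)=\min\{(1+u)_+,2\}.
$$
With $\log0=-\infty$, define
$$
\Lambda(\lambda)=\sum_{i=1}^k\log F(\lambda Y_i),\qquad
R=\operatorname{sgn}\Big(\sum_{i=1}^kY_i\Big)\Big(2\sup_{\lambda\in\mathbb R}\Lambda(\lambda)\Big)^{1/2}. \tag{2.2}
$$
The statistic $R$ is scale invariant, odd, and nondecreasing in each observation. The function $\Lambda$ is concave, with $\Lambda(0)=0$ and $\Lambda'(0)=\sum Y_i$. Therefore
$$
\{R>x\}=\Big\{\sup_{\lambda\ge0}\Lambda(\lambda)>x^2/2\Big\},\qquad x\ge0 .
$$

The error of the normal approximation is measured by
$$
\Delta(z)=\frac z{B^3}\sum_{i=1}^k\mathbb E\Big[|Y_i|^3;\,|Y_i|\le\frac B{32z}\Big]+\frac{z^2}{B^2}\sum_{i=1}^k\mathbb E\Big[Y_i^2;\,|Y_i|>\frac B{32z}\Big].
$$

**Theorem 2.1.** *Assume (2.1) and $B\ge1$. There are $c,A>0$, depending only on $a_1,a_2,\tau$, with the following property. If*
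$$
2\le k\le c\min\{(\delta n)^\tau,\ \delta n/(\log n)^3\}, \tag{2.3}
$$
*and $z\ge\sqrt{\log n}$ satisfies $\Delta(z)\le c$, then*
$$
\sup_{0\le x\le z}\Big|\frac{\mathbb P(R>x)}{\bar\Phi(x)}-1\Big|\le A\,\Delta(z). \tag{2.4}
$$
*The same bound holds for $\mathbb P(R<-x)$.*

Dependence restricts the number of blocks but adds no error term. Moreover, the third moments in $\Delta(z)$ carry the factor $z$, where the classical bound has $z^3$.

**Remark 2.1.** Put $S=\sum Y_i$ and $V^2=\sum Y_i^2$. Replacing $\log F(u)$ in (2.2) by $u-u^2/2$ gives exactly the self-normalized sum $S/V$. If $S\neq0$ and $\eta=|S|\max_i|Y_i|/V^2\le1/32$, then
$$
(1+4\eta)^{-1/2}\le\frac R{S/V}\le(1-4\eta)^{-1/2}. \tag{2.5}
$$
Indeed, $|\Lambda(\lambda)-\lambda S+\lambda^2V^2/2|\le2\eta\lambda^2V^2$ for $|\lambda|\le4|S|/V^2$, and $\Lambda$ is negative at both ends of this interval.

## 3. Applications to Weakly Dependent Random Variables

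Throughout this section we assume that, for some $q>2$ and $M,w>0$,
$$
\mathbb EX_i=0,\qquad\|X_i\|_q\le M,\qquad\mathbb E\Big(\sum_{i\in I}X_i\Big)^2\ge w^2|I|\quad\text{for every interval }I. \tag{3.1}
$$
The constants $c$ and $A$, including $c$ in (2.3), may now depend on $q,M,w$ and the dependence parameters.

### 3.1. Cramér type moderate deviation under $m$-dependence and GMC

The sequence is $m$-dependent if $(X_i)_{i\le s}$ and $(X_i)_{i>s+m}$ are independent for all $s$. In this case we set $\tau=1$.

For GMC (Wu and Shao, 2004), let $X_i=G_i(\dots,\varepsilon_{i-1},\varepsilon_i)$ with i.i.d. innovations. Obtain $X_i^{(j)}$ from $X_i$ by replacing $(\varepsilon_s)_{s\le i-j}$ with an independent copy. The condition is
$$
\|X_i-X_i^{(j)}\|_q\le a_1e^{-a_2j^\tau},\qquad j\ge1. \tag{3.2}
$$

**Theorem 3.1.** *Assume (3.1), (2.3), and either $m$-dependence or (3.2). Put $r_n=n^{1/2-1/q}$. If $\sqrt{\log n}\le z\le c\min\{r_n,\sqrt{k/\log n}\}$, then*
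$$
\sup_{0\le x\le z}\Big|\frac{\mathbb P(R>x)}{\bar\Phi(x)}-1\Big|\le A\Big\{\frac z{\sqrt k}+\Big(\frac z{r_n}\Big)^q\Big\}. \tag{3.3}
$$

### 3.2. Cramér type moderate deviation under strong mixing

Let $\alpha(j)$ be the supremum of $|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|$ over all $s$, $E\in\sigma(X_i:i\le s)$ and $E'\in\sigma(X_i:i\ge s+j)$. Assume that
$$
\alpha(j)\le a_1e^{-a_2j^\tau},\qquad j\ge1. \tag{3.4}
$$
This is implied by the same bound on the $\beta$-mixing coefficients.

**Theorem 3.2.** *Assume (3.1), (2.3) and (3.4). Put $r_n=n^{1/2-1/q}(\log n)^{-(1-1/q)/\tau}$ and fix $\epsilon>0$. Then (3.3) holds for $\sqrt{\log n}\le z\le c\min\{r_n,\sqrt{kn^{-\epsilon}}\}$, with constants that also depend on $\epsilon$.*

A convenient choice, which does not involve $q$, is
$$
\delta=\frac1{\log n},\qquad k\asymp\frac1{\log n}\min\{(\delta n)^\tau,\ \delta n/(\log n)^3\}. \tag{3.5}
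$$
For $\tau=1$ the blocks then have length of order $(\log n)^5$. With four moments and GMC, the bound (3.3) becomes $A\{z(\log n)^{5/2}/\sqrt n+z^4/n\}$, and the range is $o(n^{1/4})$. For bounded $x$ this bound exceeds the rate $n^{-1/2}$ by a logarithmic factor, which we have not tried to remove.

### 3.3. Optimality of the ranges

An optimality statement must exclude statistics that ignore the data, such as an independent normal variable. Let $\mathbb P_\mu$ be the law of i.i.d. $N(\mu,1)$ observations. For a possibly randomized statistic $T_n$ and thresholds $x_n\to\infty$, define the *local efficiency*
$$
e_n=\frac1{x_n\sqrt n}\,\frac d{d\mu}\log\mathbb P_\mu(T_n>x_n)\Big|_{\mu=0}=\frac{\mathbb E_0[S_n\mid T_n>x_n]}{x_n\sqrt n}.
$$
It is zero if $T_n$ ignores the data. It tends to one for the most powerful test of level $\bar\Phi(x_n)$.

Let $\mathcal P_n$ be the set of laws satisfying (3.1) and one of the three dependence conditions, with fixed constants. Assume $w\le1$ and $M>\|N(0,1)\|_q$. Let $r_n$ be as in Theorem 3.1 or Theorem 3.2, according to the condition. Call a sequence $x_n\to\infty$ *attainable* if there are statistics $T_n$ such that $\liminf e_n>0$ and
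$$
\sup_{\mathbb P\in\mathcal P_n}\ \sup_{0\le x\le x_n}\Big|\frac{\mathbb P(T_n>x)}{\bar\Phi(x)}-1\Big|\longrightarrow0. \tag{3.6}
$$

**Theorem 3.3.** *Let $q>2$ and $\tau>0$.*

*(i) If $x_n=o(\min\{r_n,n^{\tau/2}\})$, then $x_n$ is attainable by a nonrandomized statistic with $\liminf e_n\ge1$.*

*(ii) If $x_n$ is attainable, then $x_n=o(r_n)$ and $x_n=O(n^{\tau/2})$. This remains true if (3.6) is required only at $x=x_n$ and only for stationary laws, and if $\alpha$-mixing is replaced by $\beta$-mixing.*

Thus, for $\tau\ge1-2/q$, a sequence is attainable if and only if it is $o(r_n)$. For $\tau<1-2/q$ the optimal order is $n^{\tau/2}$; we do not decide which constant multiples of $n^{\tau/2}$ are attainable. When $\tau>1-2/q$, the statistic in (i) is $R$ with the choice (3.5). Otherwise it is $R$ with one further truncation, given in (5.7).

## 4. Applications to Simultaneous Confidence Intervals

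Suppose we observe $\mathbf Z_i=\boldsymbol\mu+\mathbf X_i\in\mathbb R^p$ for $1\le i\le n$. Each coordinate sequence of $(\mathbf X_i)$ has a law in $\mathcal P_n$, and the dependence between coordinates is arbitrary. Let $R_j(u)$ be the statistic (2.2) computed from $Z_{1j}-u,\dots,Z_{nj}-u$ with the choice (3.5). Let $B_j$ be the value of $B$ for the $j$th centered coordinate. For a level $\gamma=\gamma_n\in(0,1)$, put
$$
x=\Phi^{-1}\Big(1-\frac\gamma{2p}\Big),\qquad C_j=\{u:|R_j(u)|\le x\}.
$$
Each $C_j$ is an interval, because $R_j$ is nonincreasing.

**Theorem 4.1.** *Let $\tau>1-2/q$, $p/\gamma\to\infty$ and $\log(p/\gamma)=o(r_n^2)$. Then*
$$
\mathbb P(\mu_j\in C_j\text{ for all }j\le p)\ge1-\gamma(1+o(1)).
$$
*For each $j$, the endpoints of $C_j$ are $\mu_j\pm(1+o_{\mathbb P}(1))\,xB_j/n$.*

Under GMC with exponential decay, this allows $\log p=o(n^{1-2/q})$ for every $q>2$. The intervals of Chen et al. (2016) allow $\log p=o(n^{1/4})$. Those of Zhang, Liu and Zhang (2026) allow $\log p=o(n^{1/3})$ under local dependence.

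## 5. Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line. We repeatedly use $\bar\Phi(x)\asymp e^{-x^2/2}/(1+x)$ for $x\ge0$.

### 5.1. Proof of Theorem 2.1

The proof rests on two propositions, which are proved in the Appendix. The first treats independent blocks.

**Proposition 5.1.** *There are absolute constants $c,C$ such that, if $Y_1,\dots,Y_k$ are independent and centered, $z\ge1$ and $\Delta(z)\le c$, then*
$$
|\mathbb P(R>t)/\bar\Phi(t)-1|\le C\Delta(z),\qquad0<t\le2z .
$$

The second removes the dependence. Let $\mathcal W$ be the Kantorovich ($L^1$-Wasserstein) distance between laws on $(\mathbb R^2,\ell^1)$. Vectors are multiplied coordinatewise.

**Proposition 5.2.** *Assume (2.1), and let $n\ge8$, $\Gamma\ge2$ and $D\ge n$. Let disjoint intervals of $\{1,\dots,n\}$, taken from left to right, be the leaves of a complete binary tree. Suppose that any two sibling subtrees, with $N$ leaves each, are separated by a distance $g$ satisfying*
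$$
g^\tau\ge K(N\log\Gamma+\log D), \tag{5.1}
$$
*where $K=K(a_1,a_2)$ is sufficiently large. Let $U_i\in[0,\Gamma]^2$ be a $D$-Lipschitz function of the observations in leaf $i$. Let $U_i^*\in[0,\infty)^2$ be independent random vectors whose coordinates have mean at most $1$. Then*
$$
1+\mathcal W\Big(\prod_iU_i,\prod_iU_i^*\Big)\le(1+n^{-15})\prod_i\big(1+\mathcal W(U_i,U_i^*)\big).
$$

We turn to the theorem. Replace $Y_i$ by $Y_i/B$. Since $B\ge1$, each $Y_i$ remains a $1$-Lipschitz function of the observations. Put $b=1/(32z)$ and $\Delta=\Delta(z)$. As $\sum\mathbb E[Y_i^2;|Y_i|\le b]\ge1/2$, Hölder's inequality gives $\Delta\ge z/(3\sqrt k)$. For small $c$ it follows that $32z\le\sqrt n$ and $n^{-1}\le3\Delta$.

Let $Y_i^*$ be independent, with $Y_i^*$ distributed as $Y_i$. Define $\Lambda^*$ and $R^*$ from these variables.

*Step 1: the gaps.* By (2.3), $g_d=\delta n/(kd^2)\ge(\log n)/(3c)$. If $\tau\ge1$, then $g_j^\tau\ge g_j\ge2^{d-j}g_d$. If $\tau<1$, then
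$$
g_j^\tau\ge c_\tau(\delta n)^\tau2^{-j}, \tag{5.2}
$$
where $c_\tau>0$ depends only on $\tau$. The right side is at least $c_\tau2^{d-j}/c$. In this case we also have
$$
g_j^\tau\ge g_d^\tau\ge\{(\delta n)^{1-\tau}/(cd^2)\}^\tau\ge c_\tau'c^{-\tau}\log n .
$$
In both cases, for small $c$, the blocks satisfy (5.1) with $\Gamma=2$ and $D=n$.

*Step 2: two comparisons.* We show that, for $0\le\lambda,\lambda'\le16z$,
$$
\mathcal W\big((e^{\Lambda(\lambda)},e^{\Lambda(\lambda')}),(e^{\Lambda^*(\lambda)},e^{\Lambda^*(\lambda')})\big)\le2n^{-13}, \tag{5.3}
$$
and that
$$
\mathbb Ee^{\Lambda(16z)/2}+\mathbb Ee^{\Lambda^*(16z)/2}\le Ce^{-16z^2}. \tag{5.4}
$$

Put $m_i=\exp\{256z^2\mathbb E[Y_i^2;|Y_i|>b]\}$, so that $\prod m_i\le e^{256\Delta}\le2$. Since $F(u)\le1+u+u^2\mathbf 1(u<-1)$, we have $\mathbb EF(\lambda Y_i)\le m_i$ for $0\le\lambda\le16z$. Apply Proposition 5.2 to
$$
U_i=m_i^{-1}\big(F(\lambda Y_i),F(\lambda'Y_i)\big),
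$$
with $U_i^*$ the same function of $Y_i^*$. This gives (5.3).

Next let $f=\max(F,1/4)^{1/2}$. This function is $1$-Lipschitz and satisfies
$$
f(u)\le1+\frac u2-\frac{u^2}{16}\mathbf 1(|u|\le\tfrac12)+u^2\mathbf 1(|u|>\tfrac12).
$$
Hence
$$
\mathbb Ef(16zY_i)\le\nu_i:=m_i\exp\{-16z^2\mathbb E[Y_i^2;|Y_i|\le b]\}.
$$
We have $\nu_i\ge e^{-1/64}$ and $\prod\nu_i\le Ce^{-16z^2}$. Apply Proposition 5.2 to $U_i=(f(16zY_i)/\nu_i,0)\in[0,2]^2$. It gives $\mathbb E\prod f(16zY_i)\le2\prod\nu_i$, and (5.4) follows.

*Step 3: discretization.* Let $1/n\le x\le z$, $y=x^2/2$ and $s=n^{-4}$. Choose points
$$
0=\lambda_0<\lambda_1=e^{-n}<\dots<\lambda_J=16z
$$
with $J\le n^7$ and $\lambda_{j+1}\le(1+n^{-5})\lambda_j$ for $j\ge1$. Let
$$
E=\{\Lambda(16z)>0\}\cup\Big\{e^{-n}\sum|Y_i|>s\Big\}.
$$
By (5.4) and Markov's inequality,
$$
\mathbb P(E)\le Ce^{-16z^2}+n^5e^{-n}\le Cn^{-1}\bar\Phi(x).
$$

Outside $E$, concavity gives $\Lambda\le0$ on $[16z,\infty)$. The bound $\Lambda(\lambda)\le\lambda\sum|Y_i|$ gives $\Lambda\le s$ on $[0,\lambda_1]$. For $\lambda\in[\lambda_j,\lambda_{j+1}]$ with $j\ge1$, we have $\Lambda(\lambda_j)\ge(\lambda_j/\lambda)\Lambda(\lambda)$ and $\Lambda(\lambda)\le n$. Thus, outside $E$,
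$$
\sup_{\lambda\ge0}\Lambda(\lambda)-s\le\max_{0\le j\le J}\Lambda(\lambda_j)\le\sup_{\lambda\ge0}\Lambda(\lambda). \tag{5.5}
$$
The same statements hold for $\Lambda^*$.

*Step 4: the upcrossing identity.* Take $y'\in\{y-2s,y\}$. Let $\varphi$ equal $0$ on $[0,e^{y'}]$, equal $1$ on $[e^{y'+s},\infty)$, and be linear in between. Its Lipschitz constant is at most $2n^4e^{-y}$. Since $\Lambda$ is concave, the sequence $\varphi(e^{\Lambda(\lambda_j)})$ is unimodal, and it starts at $0$. Therefore
$$
\max_j\varphi(e^{\Lambda(\lambda_j)})=\sum_{j=1}^J\big(\varphi(e^{\Lambda(\lambda_j)})-\varphi(e^{\Lambda(\lambda_{j-1})})\big)_+ .
$$
Each summand is a Lipschitz function of a pair covered by (5.3). So replacing $\Lambda$ by $\Lambda^*$ changes the expectation of the left side by at most
$$
n^7\cdot2n^4e^{-y}\cdot2n^{-13}\le Cn^{-1}\bar\Phi(x).
$$
Together with (5.5), this yields
$$
\mathbb P\big(R^*>\sqrt{x^2+4s}\big)-\frac Cn\bar\Phi(x)\le\mathbb P(R>x)\le\mathbb P\big(R^*>\sqrt{x^2-4s}\big)+\frac Cn\bar\Phi(x).
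$$
Both thresholds are positive and within $4n^{-3}$ of $x$. Proposition 5.1 now proves (2.4) for $1/n\le x\le z$.

Replacing $X_i$ by $-X_i$ gives the lower tail in the same range. Finally, for $0\le x<1/n$,
$$
\mathbb P(R>1/n)\le\mathbb P(R>x)\le1-\mathbb P(R<-1/n),
$$
and both sides equal $1/2+O(\Delta)$. ∎

### 5.2. Proofs of Theorems 3.1 and 3.2

Under mixing or $m$-dependence, the covariance in (2.1) is at most $4\alpha(t-s)$. Under (3.2), replace the innovations up to time $s$ in $X_t,\dots,X_n$ by an independent copy. This bounds the covariance by $na_1e^{-a_2(t-s)^\tau}$. So (2.1) holds in all three cases, after changing $a_1$. Also $B^2\ge w^2n/2\ge1$, since (2.3) forces $n$ to be large. It remains to estimate $\Delta(z)$.

We claim that each block sum $Y$ satisfies
$$
\mathbb P(|Y|>y)\le G(y^2/\ell)+C\theta(y)\,\ell\,y^{-q},\qquad y>0. \tag{5.6}
$$
For Theorem 3.1, $G(v)=Ce^{-cv}$ and $\theta=1$. For Theorem 3.2, $G(v)=C(1+v)^{-r/2}$ with $r=4+4/\epsilon$, and $\theta(y)=\{\log(e+y)\}^{(q-1)/\tau}$.

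*The case of Theorem 3.1.* We use the Fuk–Nagaev inequality (Nagaev, 1979, Corollary 1.8). Consider a sum of at most $\ell$ independent centered variables with $L^q$ norms at most $\sigma$. It exceeds $y$ in absolute value with probability at most
$$
C\ell\sigma^qy^{-q}+2\exp\{-cy^2/(\ell\sigma^2)\}.
$$
Under $m$-dependence, apply this to each residue class modulo $m+1$.

Under (3.2), put $X_{i,0}=0$ and $X_{i,j}=\mathbb E[X_i\mid\varepsilon_{i-j+1},\dots,\varepsilon_i]$. By Jensen's inequality, $\|X_i-X_{i,j}\|_q\le a_1e^{-a_2j^\tau}$ for $j\ge1$. Hence the centered differences $X_{i,j}-X_{i,j-1}$ sum to $X_i$ and have $L^q$ norms at most $Cj^{-4}$. For fixed $j$, they are independent as $i$ runs through a residue class modulo $j$. Apply the inequality to each class at the level $y/(2j^3)$. These levels sum to less than $y$, so
$$
\mathbb P(|Y|>y)\le\sum_{j\ge1}j\big\{C\ell(jy)^{-q}+2e^{-cj^2y^2/\ell}\big\}.
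$$
This gives (5.6) for $y^2\ge\ell$. For smaller $y$ it is trivial.

*The case of Theorem 3.2.* We use Rio (2017, Theorem 6.2). Let $Q(u)=Mu^{-1/q}$, which dominates the upper quantile functions of the $|X_i|$. Put
$$
N(u)=1+\#\{j\ge1:2\alpha(j)>u\},\qquad H(y)=\operatorname{Leb}\{u\in(0,1):N(u)Q(u)>y\}.
$$
Let $s^2$ be the sum of $|\operatorname{Cov}(X_i,X_j)|$ over all $i,j$ in the block. Rio's inequality gives, for $y>0$ and $r\ge1$,
$$
\mathbb P(|Y|\ge4y)\le4\Big(1+\frac{y^2}{rs^2}\Big)^{-r/2}+\frac{4\ell}y\int_0^{H(y/r)}Q(u)\,du .
$$
Davydov's inequality $|\operatorname{Cov}(X_i,X_j)|\le CM^2\alpha(|i-j|)^{1-2/q}$ shows that $s^2\le C\ell$. Also $N(u)\le C\{\log(e/u)\}^{1/\tau}$, so $H(y)\le Cy^{-q}\{\log(e+y)\}^{q/\tau}$. This proves (5.6).

*The bound on $\Delta(z)$.* By (5.6), $\mathbb EY^2\le C\ell$. Hence $B^2\asymp n$ and $T:=B/(32z)\asymp\sqrt n/z$. Integrating (5.6) bounds the first term of $\Delta(z)$ by
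$$
\frac{Cz}{\sqrt k}+\frac{Cz}{\sqrt n}\int_1^T\theta(y)y^{2-q}\,dy .
$$
The last summand is at most $Cz/\sqrt n$ if $q>3$. It is at most $C\theta(n)z(\log n)/\sqrt n$ if $q=3$, and at most $C\theta(n)z^{q-2}n^{1-q/2}$ if $q<3$. Since $z^2\ge\log n$, the last two bounds are at most $C(z/r_n)^q$.

Since $T^2\ge\ell$, the second term of $\Delta(z)$ is at most
$$
CkG(T^2/\ell)+C\theta(n)z^qn^{1-q/2}.
$$
Here $T^2/\ell\asymp k/z^2$, so the restriction on $z$ gives $kG(T^2/\ell)\le C/n$. Therefore $\Delta(z)\le C\{z/\sqrt k+(z/r_n)^q\}$, and Theorem 2.1 applies. ∎

### 5.3. Proof of Theorem 3.3

*Part (i) for $\tau>1-2/q$.* With the choice (3.5), we have $k\ge n^{1-2/q+\epsilon}$ for some $\epsilon>0$ and all large $n$. Theorem 3.1 or 3.2 with $z=\max\{x_n,\sqrt{\log n}\}$ gives (3.6) for $T_n=R$.

*Part (i) for $\tau\le1-2/q$.* Put
$$
\epsilon=\frac{\tau(1-\tau)}4,\qquad z=\max\{x_n,n^{(\tau-\epsilon)/2}\},\qquad\delta=\max\Big\{\frac1{\log n},(zn^{-\tau/2})^{1/\tau}\Big\}.
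$$
Then $z=o(\min\{r_n,n^{\tau/2}\})$ and $\delta\to0$. Choose $k=2^d\asymp n^{\tau+\epsilon}$ and $2^{d'}\asymp z^2/\log n$. The blocks lying in one interval left after step $d'$ form a *group*. For a large constant $\omega$, let
$$
\tilde\Lambda(\lambda)=\sum_{\text{groups }\mathcal G}\min\Big\{\sum_{i\in\mathcal G}\log F(\lambda Y_i),\ \omega\log n\Big\}. \tag{5.7}
$$
Define $T_n$ by (2.2) with $\tilde\Lambda$ in place of $\Lambda$.

We have $g_d^\tau\ge n^{3\epsilon}$ for large $n$, because $\tau(1-\tau-\epsilon)>3\epsilon$. The estimate of $\Delta(z)$ in Section 5.2 needs only $k\ell\asymp n$ and $z^2\le kn^{-\epsilon}$. Hence $\Delta(z)\to0$.

Normalize the block sums as in Section 5.1. The function $\tilde\Lambda$ is concave, agrees with $\Lambda$ near $0$, and is at most $\Lambda$. Steps 3 and 4 therefore apply to it, once (5.3) and (5.4) are proved with $\tilde\Lambda$ in place of $\Lambda$ and with $\Lambda^*$ unchanged.

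Take either family $U_i$ from Step 2. Let $U_{\mathcal G}$ and $U_{\mathcal G}^*$ be the products over a group. A group contains $N_0\le Cn^{2\epsilon}\log n$ blocks. So Proposition 5.2 applies inside it and gives $\mathcal W(U_{\mathcal G},U_{\mathcal G}^*)\le n^{-15}$.

Both $F(u)^2$ and $f(u)^2$ are bounded by expressions of the form $1+cu+u^2$. Moreover,
$$
z^2\sum_{i\in\mathcal G}\mathbb EY_i^2\le Cz^22^{-d'}\le C\log n .
$$
Thus $\prod_{\mathcal G}\nu_i\ge n^{-C}$, and the coordinates of $U^*_{\mathcal G}$ have second moments at most $n^C$, with $C$ independent of $\omega$.

Obtain $\tilde U_{\mathcal G}$ by truncating the coordinates of $U_{\mathcal G}$ from above. Use the level $n^\omega/\prod_{\mathcal G}m_i$ for the first family and $n^{\omega/2}/\prod_{\mathcal G}\nu_i$ for the second. For large $\omega$, both levels lie in $[n^{\omega/2}/2,n^\omega]$. Since truncation is $1$-Lipschitz,
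$$
\mathcal W(\tilde U_{\mathcal G},U^*_{\mathcal G})\le n^{-15}+4n^{C-\omega/2}\le2n^{-15}.
$$

Now apply Proposition 5.2 with the groups as leaves, $\Gamma=n^\omega$ and $D=n2^{N_0}$. To check (5.1), note that $\log D=o(g_d^\tau)$. Also, for $j\le d'$,
$$
2^{d'-j}\log\Gamma\le C\omega z^22^{-j},\qquad g_j^\tau\ge c_\tau zn^{\tau/2}2^{-j},
$$
where the second bound is (5.2). Since $z=o(n^{\tau/2})$, condition (5.1) holds. We obtain $\mathcal W(\prod\tilde U_{\mathcal G},\prod U_i^*)\le n^{-13}$. This gives the required versions of (5.3) and (5.4), and hence (3.6).

*Efficiency.* In both cases $x=x_n$ satisfies $x^2=o(k)$, and $\{T_n>x\}\subset\{R>x\}$. Under $\mathbb P_0$, the normalized $Y_i$ are i.i.d. $N(0,1/k)$. Fix $\eta\in(0,1/4)$ and put
$$
S=\sum Y_i,\qquad U=\sum Y_i^2\mathbf 1(4x|Y_i|\le\eta).
$$
Truncating $\sqrt k\,Y_i$ at a large constant and applying Hoeffding's inequality gives $\mathbb P_0(U<1-\eta)\le e^{-ck}$, where $c=c(\eta)$.

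For $0\le\lambda\le4x$ we have $\Lambda(\lambda)\le\lambda S-(1-\eta)\lambda^2U/2$. If $U\ge1-\eta$ and $S\le(1-\eta)x$, this bound is at most $x^2/2$ and is negative at $\lambda=4x$. In that case $R\le x$. By the Cauchy–Schwarz inequality,
$$
\mathbb E_0[S;T_n>x]\ge(1-\eta)x\{\mathbb P_0(T_n>x)-e^{-ck}\}-e^{-ck/2}.
$$
Here $\mathbb P_0(T_n>x)=e^{-o(k)}$. The deleted observations are independent of $T_n$, and $k\ell/n\to1$. Hence $\liminf e_n\ge1-\eta$ for every $\eta$.

*Part (ii).* Jensen's inequality, applied to the Gaussian likelihood ratio, gives
$$
\frac{\mathbb P_\mu(T_n>x_n)}{\mathbb P_0(T_n>x_n)}\ge\exp\{\sqrt n\,\mu\,e_nx_n-n\mu^2/2\}. \tag{5.8}
$$
Since $\mathbb P_0\in\mathcal P_n$, attainability implies that $\mathbb P(T_n>x_n)/\mathbb P_0(T_n>x_n)\to1$ uniformly over $\mathbb P\in\mathcal P_n$.

Let $\xi_i\sim N(0,1)$ and $\zeta_i\sim\operatorname{Bernoulli}(\pi)$, $i\in\mathbb Z$, be independent. For an integer $D\ge1$ with $D\pi\le1$, define the stationary sequence
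$$
X_i=\xi_i+h\Big(\sum_{j=0}^{D-1}\zeta_{i-j}-D\pi\Big).
$$
It is centered and satisfies the variance bound in (3.1), and
$$
\|X_i-\xi_i\|_q\le C_q|h|(D\pi)^{1/q}.
$$
Its $\beta$-mixing and GMC coefficients vanish at lags $j\ge D$. At smaller lags the GMC coefficient is at most $2C_q|h|(D\pi)^{1/q}$, and $\beta(j)\le2D\pi$. For the last bound, set $\zeta_i=0$ for $i\le s$ in the definition of $(X_i)_{i>s}$. The result is independent of $(X_i)_{i\le s}$ and differs from $(X_i)_{i>s}$ with probability at most $D\pi$.

Suppose first that $x_n\ne o(r_n)$. Then $e_nx_n\ge\eta r_n$ along a subsequence, for some $\eta>0$. Take
$$
\pi=\kappa/n,\qquad h=-c(D\pi)^{-1/q},\qquad c=(M-\|\xi_1\|_q)/C_q .
$$
Let $D=\lfloor\{(\log n)/(2a_2)\}^{1/\tau}\rfloor$ under mixing, and $D=1$ otherwise. In the mixing case $e^{-a_2D^\tau}\ge n^{-1/2}$, so in all cases the law belongs to $\mathcal P_n$ for large $n$.

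With probability tending to $e^{-\kappa}$, all $\zeta_i$ entering the sample vanish. On this event the sample has law $\mathbb P_\mu$ with $\mu=c(D\pi)^{1-1/q}$. Here $\sqrt n\mu\sim c'\kappa^{1-1/q}/r_n$, with $c'>0$ independent of $\kappa$. By (5.8), along the subsequence,
$$
\liminf\frac{\mathbb P(T_n>x_n)}{\mathbb P_0(T_n>x_n)}\ge\exp\{c'\eta\kappa^{1-1/q}-\kappa\}.
$$
This exceeds $1$ for small $\kappa$, a contradiction.

Suppose next that $x_n/n^{\tau/2}$ is unbounded. By what was just proved, we may assume $\tau<1$. Take
$$
D=n,\qquad\pi=e^{-2qa_2n^\tau},\qquad h=\frac{n^{(\tau-1)/2}}{1-n\pi}.
$$
For large $n$, this law satisfies (3.1), (3.2) and the $\beta$-mixing version of (3.4). With probability at least $\pi/2$, we have $\zeta_1=1$ while all other $\zeta_i$ entering the sample vanish. The sample then has law $\mathbb P_\mu$ with $\sqrt n\mu=n^{\tau/2}$. By (5.8),
$$
\frac{\mathbb P(T_n>x_n)}{\mathbb P_0(T_n>x_n)}\ge\frac12\exp\{n^{\tau/2}e_nx_n-(2qa_2+\tfrac12)n^\tau\}.
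$$
The right side is unbounded, again a contradiction. ∎

### 5.4. Proof of Theorem 4.1

We have $x\to\infty$ and $x=o(r_n)$. By Theorem 3.1 or 3.2, applied to both tails, $\mathbb P(|R_j(\mu_j)|>x)=(1+o(1))\gamma/p$ uniformly in $j$. A union bound gives the coverage statement.

Fix $j$, and let $Y_i$ be its centered block sums divided by $B_j$. Choose $z\ge\sqrt{\log n}$ with $z/x\to\infty$ and $z=o(r_n)$. Then $\Delta(z)\to0$. Let $\hat Y_i$ be $Y_i$ clipped to $[-b,b]$, where $b=1/(32z)$. With probability tending to one, $\hat Y_i=Y_i$ for all $i$. Also $\sum\mathbb E\hat Y_i\to0$ and $\sum\mathbb E\hat Y_i^2\to1$.

Since $g_d^\tau/\log n\to\infty$, condition (2.1) gives
$$
\operatorname{Var}\sum\hat Y_i\le1+o(1),\qquad\operatorname{Var}\sum\hat Y_i^2\le b^2+o(1).
$$
Thus $\sum Y_i=O_{\mathbb P}(1)$, $\sum Y_i^2=1+o_{\mathbb P}(1)$ and $\max|Y_i|=o_{\mathbb P}(1/x)$.

Taking $u=\mu_j-yB_j/(k\ell)$ adds $y/k$ to each $Y_i$. Let $y=\pm(1\pm\eta)x$ with fixed $\eta\in(0,1)$. Since $x^2=o(k)$, inequality (2.5) gives $R_j(u)=(1+o_{\mathbb P}(1))y$. The monotonicity of $R_j$ and $k\ell\sim n$ complete the proof. ∎

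## Appendix A. Proofs of Propositions

### A.1. Proof of Proposition 5.1

We follow the scheme of Jing, Shao and Wang (2003): large summands are deleted, and the remaining ones are treated by the conjugate method. The latter step is the following lemma, proved in Appendix B.

**Lemma A.1.** *Let $a\ge1$. Let $Z_i$ be finitely many independent variables with $|Z_i|\le1/(16a)$ and $1/2\le\sum\mathbb EZ_i^2\le2$. Put*
$$
L=\sum\big(|\mathbb EZ_i|+\mathbb E|Z_i|^3\big),\qquad\varepsilon=aL .
$$
*If $\varepsilon$ is below an absolute constant, the statistic (2.2) computed from the $Z_i$ satisfies*
$$
\mathbb P(R>t)=\bar\Phi(t)(1+O(\varepsilon)),\qquad0<t\le a,
$$
*with an absolute implied constant.*

Normalize so that $B=1$, and put $a=2z$, $b=1/(32z)$ and $\Delta=\Delta(z)$. Let $\mathcal A=\{i:|Y_i|>b\}$. Since $\sum\mathbb P(|Y_i|>b)\le C\Delta$, we have
$$
\mathbb P(\mathcal A=\varnothing)=1-O(\Delta),\qquad\mathbb P(|\mathcal A|=j)\le(C\Delta)^j/j! .
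$$

Given $\mathcal A$, the remaining variables are independent, and the $i$th has the law of $Y_i$ conditioned on $|Y_i|\le b$. Call them $Z_i$. They satisfy
$$
|\mathbb EZ_i|\le2b^{-1}\mathbb E[Y_i^2;|Y_i|>b],\qquad\mathbb E|Z_i|^3\le2\mathbb E[|Y_i|^3;|Y_i|\le b],
$$
so $\varepsilon\le C\Delta$. If $|\mathcal A|<t^2/2$, their second moments sum to a number between $1-\Delta-a^2b^2/2\ge1/2$ and $2$. Lemma A.1 then applies. In particular, the event $\mathcal A=\varnothing$ contributes $\bar\Phi(t)(1+O(\Delta))$ to $\mathbb P(R>t)$.

Now let $|\mathcal A|=j\ge1$, and put $t_j=(t^2-2j)_+^{1/2}$. Each index in $\mathcal A$ contributes at most $\log2<1$ to $\Lambda$. If $t_j>0$ and $R>t$, the statistic computed from the remaining variables therefore exceeds $t_j$. The conditional probability of $R>t$ is thus at most $2\bar\Phi(t_j)$, and this bound is trivial when $t_j=0$.

Since $t_j\ge t-\sqrt{2j}$, we have $\bar\Phi(t_j)\le C(1+\sqrt{2j})e^j\bar\Phi(t)$. Summing over $j\ge1$ gives a total contribution $O(\Delta)\bar\Phi(t)$. ∎

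### A.2. Proof of Proposition 5.2

Consider two sibling subtrees with $N$ leaves each. Let $U,V$ be the products of the $U_i$ over them, and let $U^*,V^*$ be the corresponding products of the $U_i^*$. Put $L=\Gamma^N$. Then $U,V\in[0,L]^2$ are $DL$-Lipschitz functions of the observations. Let $V'$ be a copy of $V$ independent of $U$. We first show that
$$
\mathcal W(UV,UV')\le5n^{-17}. \tag{A.1}
$$

Let $\Psi$ be $1$-Lipschitz on $\mathbb R^2$ with $\Psi(0)=0$, and put $h=n^{-17}/L$. For $p\in h\mathbb Z^2$ define
$$
\chi_p(u)=\prod_{r=1}^2\big(1-|u_r-p_r|/h\big)_+ .
$$
These functions sum to one. At most $9L^2/h^2$ of them are nonzero on $[0,L]^2$, and their centers lie in $[0,2L]^2$. For $u,v\in[0,L]^2$,
$$
\Big|\Psi(uv)-\sum_p\chi_p(u)\Psi(pv)\Big|\le2hL .
$$

As a function of the observations, $\chi_p(U)$ has supremum and Lipschitz constant at most $DL/h$. For $\Psi(pV)$, both are at most $4DL^2$. By (2.1),
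$$
|\mathbb E\Psi(UV)-\mathbb E\Psi(UV')|\le4hL+36D^2L^5h^{-3}a_1n^2e^{-a_2g^\tau}=4n^{-17}+36a_1D^2L^8n^{53}e^{-a_2g^\tau}.
$$
For large $K$, condition (5.1) and Kantorovich duality give (A.1).

Next take an optimal coupling of $U$ with $U^*$ and, independently, an optimal coupling of $V'$ with $V^*$. Write
$$
UV'-U^*V^*=(U-U^*)V^*+U^*(V'-V^*)+(U-U^*)(V'-V^*).
$$
The coordinates of $U^*$ and $V^*$ are nonnegative with means at most one. Hence
$$
1+\mathcal W(UV',U^*V^*)\le(1+\mathcal W(U,U^*))(1+\mathcal W(V,V^*)).
$$
Combining this with (A.1) gives
$$
1+\mathcal W(UV,U^*V^*)\le(1+5n^{-17})(1+\mathcal W(U,U^*))(1+\mathcal W(V,V^*)).
$$
Iterate over the fewer than $n$ internal nodes of the tree, and use $(1+5n^{-17})^n\le1+n^{-15}$. ∎

## Appendix B. Proof of Lemma A.1

*The conjugate measure.* For $\lambda\in[t/2,2t]$, put $u_i=\lambda Z_i$. Then
$$
|u_i|\le\frac t{8a}\le\frac18,\qquad\sum|\mathbb Eu_i|\le2tL,\qquad\sum\mathbb E|u_i|^3\le8t^3L\le8\varepsilon t^2. \tag{B.1}
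$$
Let $\mathbb Q$ have density $\prod(1+u_i)/(1+\mathbb Eu_i)$ with respect to $\mathbb P$. The $Z_i$ remain independent under $\mathbb Q$.

Put $h(u)=\log(1+u)-u/(1+u)$. For $|u|\le1/8$ we have $0\le h(u)\le u^2$ and $h(u)=u^2/2+O(|u|^3)$. Under either $\mathbb P$ or $\mathbb Q$, the mean of $\sum h(u_i)$ is therefore
$$
\frac{\lambda^2}2\sum\mathbb EZ_i^2+O(\varepsilon t^2).
$$
By continuity we can fix $\lambda\in[t/2,2t]$ such that $\mathbb E_{\mathbb Q}\sum h(u_i)=t^2/2$. Then $\lambda^2\sum\mathbb EZ_i^2=t^2(1+O(\varepsilon))$. Define
$$
W=\sum\log(1+u_i)-\frac{t^2}2,\qquad H=\sum h(u_i)-\frac{t^2}2 .
$$
We have $\mathbb E_{\mathbb Q}H=0$ and $\mathbb EH=O(\varepsilon t^2)$. Since $W-H=\sum u_i/(1+u_i)$,
$$
\mathbb E_{\mathbb Q}W=\sum\frac{\mathbb Eu_i}{1+\mathbb Eu_i}=O(tL).
$$
Moreover,
$$
d\mathbb P=(1+O(\varepsilon))\,e^{-t^2/2-W}\,d\mathbb Q. \tag{B.2}
$$

*The main term.* By (B.1), for every index set $J$,
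$$
\operatorname{Var}_{\mathbb Q}\sum_{i\in J}\log(1+u_i)=\lambda^2\sum_{i\in J}\mathbb EZ_i^2+O(\varepsilon t^2). \tag{B.3}
$$
The third absolute central moments of the summands add up to $O(t^3L)$. Thus $\sigma^2:=\operatorname{Var}_{\mathbb Q}W=t^2(1+O(\varepsilon))$, and the Berry–Esseen theorem gives
$$
\sup_w|\mathbb Q(W\le w)-\Phi(w/\sigma)|\le CL .
$$

Let $\psi(s)=e^{s^2/2}\bar\Phi(s)=\int_0^\infty e^{-sw}\,d\Phi(w)$. Integration by parts gives
$$
\mathbb E_{\mathbb Q}[e^{-W};W>0]=\psi(\sigma)+O(L),\qquad0\le-s\psi'(s)\le\psi(s).
$$
Also $L=\varepsilon/a\le C\varepsilon\psi(t)$. By (B.2),
$$
\mathbb P(W>0)=\bar\Phi(t)(1+O(\varepsilon)).
$$
Since $W>0$ implies $R>t$, it remains to prove that
$$
\mathbb P(R>t,\ W\le0)\le C\varepsilon\bar\Phi(t). \tag{B.4}
$$

*A deterministic bound.* Suppose that $R>t$, $W\le0$ and $|H|\le t^2/16$. Then $\sum u_i^2\ge7t^2/16$. For $|s|\le1$, the second derivative of $s\mapsto\Lambda((1+s)\lambda)$ is at most $-\frac{16}{25}\sum u_i^2$. Hence
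$$
\Lambda((1+s)\lambda)\le\Lambda(\lambda)+s(W-H)-s^2t^2/8 .
$$
Taking $s=1$ gives $\Lambda(2\lambda)<\Lambda(\lambda)$. By concavity, the supremum of $\Lambda$ over $[0,\infty)$ is attained in $[0,2\lambda]$. So, for some $|s|\le1$,
$$
0<(1+s)W-sH-s^2t^2/8 .
$$
As $W\le0$, this forces $|s|<8|H|/t^2\le1/2$. Since $-sH-s^2t^2/8\le2H^2/t^2$, we conclude that
$$
|W|\le4H^2/t^2\le t^2/64. \tag{B.5}
$$

*A tail bound.* Put $v=\varepsilon t^4/a^2$. Then $\sum\mathbb Eu_i^4\le v\le\varepsilon t^2$. Under either measure, let $G$ be a centered sum of some of the $h(u_i)$. Its summands are bounded by $1$, and its variance is at most $2v$. Its cumulant generating function $\kappa$ therefore satisfies $\kappa''(\theta)\le Cv$ for $|\theta|\le64$. Consequently, the mean of $G^2e^{\theta G}$ is
$$
(\kappa''+\kappa'^2)e^\kappa\le Cve^{C\theta^2v}.
$$
For $w>0$ and $0\le\theta\le64$, it follows under either measure that
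$$
\Pr(|G|>w)\le Cvw^{-2}\exp\{C\theta^2v-\theta w\}. \tag{B.6}
$$
Taking $w=t^2/32$ and $\theta=64$ gives, for small $\varepsilon$,
$$
\mathbb P(|H|>t^2/16)\le C\varepsilon e^{-t^2}\le C\varepsilon\bar\Phi(t). \tag{B.7}
$$

*The remaining event.* Since $\mathbb EZ_i^2\le1/256$, the indices can be divided into sets $J_1,J_2$ with $\sum_{J_r}\mathbb EZ_i^2\ge1/5$ for $r=1,2$. Write $H=H_1+H_2$ accordingly, with each part centered under $\mathbb Q$. Condition on the variables in $J_r$, and apply (B.3) and the Berry–Esseen theorem to the others. For every interval $I$, which may depend on the conditioning variables,
$$
\mathbb Q(W\in I\mid Z_i,\ i\in J_r)\le C(|I|/t+L). \tag{B.8}
$$

On the event (B.5), we have $|W|\le16H_r^2/t^2$ for $r=1$ or $r=2$. By (B.8), the part of this event where $|W|\le1$ has $\mathbb Q$-probability at most $C(v/t^3+L)\le CL$.

Now let $p$ be an integer with $1\le p<t^2/64$, and consider the part where $p<|W|\le p+1$. There $|H_r|>t\sqrt p/4$ for some $r$. Apply (B.8), and then (B.6) with $\theta=8\sqrt p/t$. Since $tL\le\varepsilon$, the $\mathbb Q$-probability of this part is at most
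$$
\frac Ct\cdot\frac v{t^2}\,e^{C\varepsilon p-2p}\le CLe^{-3p/2}.
$$
Multiplying by $e^{p+1}$ and summing shows that the integral of $e^{-W}$ over the event (B.5), under $\mathbb Q$, is at most $CL$.

By (B.2), that event has $\mathbb P$-probability at most $CLe^{-t^2/2}\le C\varepsilon\bar\Phi(t)$. Together with (B.7), this proves (B.4). ∎
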